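\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eqs}{\sim_{\mathrm s}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\rc}{\mathrm{rc}}
\DeclareMathOperator{\rk}{rank}

\begin{document}

\title{On exchangeable prefixes of permutation patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05A05; Secondary 05A15, 05A19}
\keywords{Ferrers shapes, Layered permutations, Pattern-avoidance,
Shape-Wilf-equivalence, Wilf-equivalence}

\begin{abstract}
Two patterns are \emph{Wilf-equivalent} if they are avoided by equally many
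permutations of each length. They are \emph{shape-Wilf-equivalent} if they are
avoided by equally many transversals of each Ferrers shape. By a lemma of
Backelin, West and Xin, if $\alpha$ and $\beta$ are shape-Wilf-equivalent, then
the direct sums $\alpha\oplus\gamma$ and $\beta\oplus\gamma$ are
Wilf-equivalent for every~$\gamma$.

We prove the converse of this lemma. In fact, for every $k$ there is a single
pattern $\gamma$ such that two patterns $\alpha,\beta$ of length at most $k$
are shape-Wilf-equivalent if and only if $\alpha\oplus\gamma$ and
$\beta\oplus\gamma$ are Wilf-equivalent. Burstein asked for a converse of this
form with $\gamma=1$; we show that $\gamma$ has to depend on~$k$.

We also prove that a common suffix can be cancelled from any
shape-Wilf-equivalence, and we determine the shape-Wilf class of every layered
pattern.
\end{abstract}

\maketitle

\section{Introduction}

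We identify a permutation $\pi$ of $[n]=\{1,\dotsc,n\}$ with the set of
\emph{points} $(i,\pi(i))$. Columns are counted from the left and rows from the
bottom. A \emph{pattern} is a nonempty permutation. A \emph{copy} of a pattern
$\alpha$ in $\pi$ is a subset of $\pi$ order-isomorphic to $\alpha$, and $\pi$
\emph{avoids} $\alpha$ if it has no such subset. Two patterns are
\emph{Wilf-equivalent}, written $\alpha\sim\beta$, if for every $n$ they are
avoided by the same number of permutations of~$[n]$. The \emph{direct sum}
$\alpha\oplus\gamma$ is obtained by placing $\gamma$ above and to the right of
$\alpha$. For instance, $231\oplus21=23154$. We call $\alpha$ a \emph{prefix}
and $\gamma$ a \emph{suffix} of this sum.

A \emph{box} is a set of cells of the form $[x]\times[y]$, and a \emph{Ferrers
shape} is a finite union of boxes. A \emph{transversal} of a Ferrers shape $F$
is a set of its cells, again called points, with exactly one point in each row
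and each column. A \emph{board} is a Ferrers shape that has a transversal, and
its \emph{size} is its number of rows. We allow the empty board. A copy of
$\alpha$ in a transversal of $F$ is required to lie in a single box contained
in~$F$. Let $s(F;\alpha)$ be the number of transversals of $F$ with no copy
of~$\alpha$. The patterns $\alpha$ and $\beta$ are
\emph{shape-Wilf-equivalent}, written $\alpha\eqs\beta$, if
$s(F;\alpha)=s(F;\beta)$ for every board~$F$. Wilf-equivalence is the same
condition restricted to square boards.

This notion comes from the work of Babson and West~\cite{bw} and of Backelin,
West and Xin~\cite{bwx}. It owes its importance to the implication
\begin{equation}\label{eq-bwx}
\alpha\eqs\beta\quad\Longrightarrow\quad
\alpha\oplus\gamma\sim\beta\oplus\gamma\ \text{ for every pattern }\gamma.
\end{equation}
Apart from symmetries and the sporadic pair $1342\sim2413$, all the known
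Wilf-equivalences of single patterns come from exchanging
shape-Wilf-equivalent prefixes~\cite{bwx,sw}.

The left side of~\eqref{eq-bwx} concerns all boards, while the right side
concerns only squares. It is therefore conceivable that two prefixes could be
exchangeable for a reason unrelated to Ferrers shapes. The problem of finding a
converse to~\eqref{eq-bwx} is recorded in Vatter's collection of open
problems~\cite[Section~3]{vat}. It appears there as a question of Burstein, who
proposed the single hypothesis $\alpha\oplus1\sim\beta\oplus1$. Symmetries are
an obstacle to this hypothesis, since $2413$ and $3142$ are mutually inverse
but not shape-Wilf-equivalent~\cite[Section~6]{sw}. As far as we know, no
converse has been proved, even with all the suffixes $\gamma$ in the
hypothesis.

Our main result, Theorem~\ref{thm-main}, shows that~\eqref{eq-bwx} is an
equivalence. Moreover, one suffix is enough: for every $k$ there is a pattern
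$\gamma_k$ such that
\[
\alpha\eqs\beta\quad\Longleftrightarrow\quad
\alpha\oplus\gamma_k\sim\beta\oplus\gamma_k
\]
for all $\alpha$ and $\beta$ of length at most~$k$. The same is true for sets
of patterns. We also show that no suffix works for all $k$ at once.

Our starting point is the red and green coloring with which Jel\'\i nek and
Mansour~\cite{jm} reduce pattern-avoidance in set partitions to
pattern-avoidance in fillings, and whose version for transversals goes back
to~\cite{bw,bwx}. The copies of the fixed part of a pattern mark out a green
Ferrers shape, and this shape does not change when its filling is replaced. In
those papers the coloring carries a bijection from fillings to the objects of
interest. We regard it instead as a linear operator on functions of boards, and
we design the suffix so that the green shape can be controlled.

The same operator yields a cancellation law: if
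$\alpha\oplus\gamma\eqs\beta\oplus\gamma$ for one $\gamma$, then
$\alpha\eqs\beta$. In addition, we consider the question whether the
equivalences of~\cite{bwx,sw} generate all
shape-Wilf-equivalences~\cite[Question~3.5]{vat}. This has been checked by
computer for patterns of length at most six~\cite{vat}. We prove it, for all
lengths, when one of the two patterns is layered.

Section~\ref{sec-basic} introduces an ordering of boards and recalls the known
equivalences. Section~\ref{sec-color} describes the coloring and proves the
cancellation law. Layered patterns are treated in Section~\ref{sec-layered}.
The main theorem is proved in Section~\ref{sec-main}; its proof does not depend
on Section~\ref{sec-layered}.

\section{Preliminaries and earlier results}\label{sec-basic}

For a set of patterns $\cA$, let $s(F;\cA)$ count the transversals of $F$ that
avoid every member of $\cA$, and put
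$\cA\oplus\gamma=\{\alpha\oplus\gamma;\ \alpha\in\cA\}$. The relations $\sim$
and $\eqs$ extend to sets in the obvious way.

\subsection{Peaks and valleys}

Let $H$ be a nonempty board of size~$n$. The maximal boxes contained in $H$ are
its \emph{corners}. We list them as $R_i=[x_i]\times[y_i]$ for $i\in[r]$, where
$x_1<\dotsb<x_r=n$ and $n=y_1>\dotsb>y_r$. The boards with one corner are the
squares.

In any transversal, the points above row $y_{i+1}$ lie in the first $x_i$
columns. It follows that $R_i$ and $R_i\cap R_{i+1}$ contain, respectively,
\[
p_i=x_i+y_i-n\qquad\text{and}\qquad v_i=x_i+y_{i+1}-n
\]
points. We call these numbers the \emph{peaks} and the \emph{valleys} of~$H$.
They are the heights of the peaks and valleys of the Dyck path that borders $H$
(see, e.g.,~\cite{be}). They determine $H$, because
$x_i-x_{i-1}=p_i-v_{i-1}$ and $y_i-y_{i+1}=p_i-v_i$, where
$x_0=y_{r+1}=v_0=v_r=0$. Since $v_i<\min(p_i,p_{i+1})$, the sets of points in
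two distinct corners are incomparable under inclusion.

The \emph{peak list} of a board is the sequence of its peaks sorted in weakly
decreasing order. Peak lists are compared lexicographically, with a proper
initial segment of a list counted as smaller. This is the multiset ordering,
which has no infinite descending chain~\cite{dm}. A list becomes smaller when
one or more of its terms are each replaced by a finite, possibly empty,
collection of smaller terms.

\begin{definition}
For two boards $G$ and $H$, we write $G\prec H$ if $G$ has a smaller peak list
than $H$, or if the peak lists agree and $G$ has a smaller sum of valleys.
\end{definition}

Every nonempty set of boards has a $\prec$-minimal element.

Given positive integers $c_1,\dotsc,c_r$, let $H[c_1,\dotsc,c_r]$ be the board
with corners
\[
[x_i+c_1+\dotsb+c_i]\times[y_i+c_i+\dotsb+c_r],\qquad i\in[r].
\]
Thus the $i$-th corner receives $c_i$ new columns on its right and $c_i$ new
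rows on its top. The new board has peaks $p_i+c_i$ and valleys~$v_i$.

If $X$ is a subset of a transversal $T$ of a board $F$, let $F-X$ be the board
obtained by deleting the rows and columns that meet~$X$. The set $T\setminus X$
is a transversal of $F-X$.

\begin{lemma}\label{lem-order}
Let $H$ be a board with $r$ corners.
\begin{itemize}
\item[(a)] If $G\subsetneq H$ is a board of the same size, then $G\prec H$.
\item[(b)] Let $X$ be a subset of a transversal of $F=H[c_1,\dotsc,c_r]$ with
at least $c_i$ points in the $i$-th corner of $F$, for each~$i$. Then
$F-X\prec H$ or $F-X=H$. In the second case, $X$ has exactly $c_i$ points in
the $i$-th corner, and no point of $X$ lies in two corners.
\end{itemize}
\end{lemma}
\begin{proof}
For (a), assign each corner of $G$ to a corner of $H$ containing it. A corner
of $H$ that is also a corner of $G$ receives only itself. Any other corner of
$H$ receives only proper subboxes, and these have smaller peaks. The second
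case occurs at least once.

For (b), the board $F-X$ is the union of the $r$ boxes that remain of the
corners of $F$, and the $i$-th of them contains at most $p_i$ points. So the
peak list is smaller than that of $H$, unless these boxes are $r$ distinct
corners with peaks $p_1,\dotsc,p_r$. In that case, the $i$-th valley of $F-X$
is $v_i$ minus the number of points of $X$ common to the $i$-th and $(i+1)$-th
corners of~$F$. A point that lies in two corners lies in two consecutive ones,
and the claim follows.
\end{proof}

\subsection{Known equivalences}

Write $I_k=12\dotsb k$ and $J_k=k\dotsb21$.

\begin{theorem}[\cite{bwx,sw}]\label{thm-known}
We have $I_k\eqs J_k$ for every $k$, and $231\eqs312$.
\end{theorem}

Let $\sigma^{\rc}$ be the pattern $\sigma$ rotated by $180$ degrees. Clearly
$\sigma\sim\sigma^{\rc}$ and
$(\alpha\oplus\gamma)^{\rc}=\gamma^{\rc}\oplus\alpha^{\rc}$. The shape-Wilf
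classes of sets of patterns of length three are determined
in~\cite{be,bss1,bss2}.

\section{General properties of suffixes}\label{sec-color}

Throughout this section, $\gamma$ is an arbitrary pattern of length~$g$.

\subsection{Red and green cells}

Let $T$ be a transversal of a board~$F$.

\begin{definition}
The \emph{apex} of a copy of $\gamma$ in $T$ is the cell $(x,y)$, where $x$ is
the leftmost column and $y$ is the lowest row of the copy. The \emph{shadow} of
the copy is the box $[x-1]\times[y-1]$. A copy is \emph{extreme} if its apex is
maximal, in the coordinatewise order, among the apexes of all the copies
of~$\gamma$. A cell or a point is \emph{green} if it lies in some shadow, and
\emph{red} otherwise.
\end{definition}

Every shadow is contained in the shadow of an extreme copy. All the points of
an extreme copy are red, because a copy that shadows one of them would have a
larger apex.

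\begin{observation}\label{obs-red}
Let $X\subseteq T$, and let $Z$ be the union of the shadows of the copies of
$\gamma$ contained in~$X$. Then $X$ is the set of red points of $T$ if and only
if $T\cap Z=T\setminus X$. In that case, $Z$ is the set of green cells.
\end{observation}
\begin{proof}
If $X$ is the set of red points, then it contains all the extreme copies, so
$Z$ is the set of green cells. Conversely, suppose that
$T\cap Z=T\setminus X$. A copy not contained in $X$ has a point in $Z$, so its
shadow lies in~$Z$. Again $Z$ is the set of green cells.
\end{proof}

Let $X$ be the set of red points. After we delete the rows and columns that
meet $X$, the remaining green cells form the \emph{green board} $G(T)$, and the
green points form a transversal of it. The board $G(T)$ is contained in $F-X$
and has the same size. Each corner of $G(T)$ is what remains of the shadow of
an extreme copy, and distinct corners come from copies with distinct apexes.

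Let $N_\gamma(F,G)$ be the number of sets that occur as the set of red points
of a transversal of $F$ with green board~$G$. For a real-valued function $f$ on
boards, define
\[
(\Phi_\gamma f)(F)=\sum_G N_\gamma(F,G)\,f(G).
\]
The next lemma is the coloring argument of~\cite{bw,bwx,jm}, written as an
identity.

\begin{lemma}\label{lem-transfer}
For every set of patterns $\cA$, we have
$s(\,\cdot\,;\cA\oplus\gamma)=\Phi_\gamma\,s(\,\cdot\,;\cA)$.
\end{lemma}
\begin{proof}
Fix a set $X$ counted by $N_\gamma(F,G)$. By Observation~\ref{obs-red}, the
transversals of $F$ whose set of red points is $X$ are obtained by adding to
$X$ an arbitrary transversal of~$G$. Such a transversal contains
$\alpha\oplus\gamma$ if and only if some shadow contains a copy of $\alpha$,
that is, if and only if the transversal of $G$ contains~$\alpha$.
\end{proof}

\subsection{Cancelling a suffix}

We next show that $\Phi_\gamma$ is triangular with respect to~$\prec$.

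\begin{lemma}\label{lem-triangle}
Let $G$ be a nonempty board and let $F=G[g,\dotsc,g]$. Then $N_\gamma(F,G)>0$,
and every transversal $T$ of $F$ satisfies $G(T)=G$ or $G(T)\prec G$.
\end{lemma}
\begin{proof}
Place a copy of $\gamma$ in the last $g$ columns and top $g$ rows of each
corner of $F$, and a transversal of $G$ in the other rows and columns. By
Observation~\ref{obs-red}, the green board is~$G$.

Now let $T$ be arbitrary, and let $X$ be its set of red points. Let
$R_1,\dotsc,R_r$ be the corners of $F$, and $p_1,\dotsc,p_r$ the peaks of~$G$.
If every $R_i$ contains an extreme copy, the claim follows from
$G(T)\subseteq F-X$ and the two parts of Lemma~\ref{lem-order}.

Otherwise, assign each corner of $G(T)$ to some $R_i$ that contains an extreme
copy from which it comes. If $R_i$ receives a corner, then $R_i$ has at least
$g$ red points, and hence at most $p_i$ green points. The point sets of the
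corners that it receives are pairwise incomparable sets of these green points.
So $R_i$ receives either a single corner with peak $p_i$, or only corners with
smaller peaks. Some $R_i$ receives nothing, and therefore $G(T)\prec G$.
\end{proof}

\begin{theorem}\label{thm-cancel}
For any sets of patterns $\cA$, $\cB$ and any pattern $\gamma$, we have
$\cA\oplus\gamma\eqs\cB\oplus\gamma$ if and only if $\cA\eqs\cB$.
\end{theorem}
\begin{proof}
Put $f=s(\,\cdot\,;\cA)-s(\,\cdot\,;\cB)$. By Lemma~\ref{lem-transfer}, we must
show that $\Phi_\gamma f=0$ if and only if $f=0$. The `if' part, which is the
result of~\cite{bwx}, is clear. If $f\ne0$, take a $\prec$-minimal board $G$
with $f(G)\ne0$. It is nonempty. For $F=G[g,\dotsc,g]$,
Lemma~\ref{lem-triangle} gives $(\Phi_\gamma f)(F)=N_\gamma(F,G)f(G)\ne0$.
\end{proof}

\section{The layered patterns}\label{sec-layered}

A pattern is \emph{layered} if it is a direct sum of decreasing patterns, which
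are called its \emph{layers}. For a layered pattern $\sigma$, let $\sigma^*$ be
obtained by replacing the first layer $J_j$ with~$I_j$. The aim of this section
is the following result.

\begin{theorem}\label{thm-layered}
Let $\sigma$ be a layered pattern and $\tau$ an arbitrary pattern. Then
$\sigma\eqs\tau$ if and only if $\tau$ is layered and $\sigma^*=\tau^*$.
\end{theorem}

\subsection{Boards with two corners}

Let $L_h(\pi)$ and $B_h(\pi)$ be the permutations formed by the $h$ leftmost
points and by the $h$ lowest points of $\pi$, respectively. For $0\le h<p$, let
$c(p,h;\sigma)$ be the number of pairs $(\pi,\pi')$ of permutations of $[p]$
that both contain $\sigma$ and satisfy $B_h(\pi)=L_h(\pi')$.

\begin{lemma}\label{lem-two}
If $\sigma\eqs\tau$, then $c(p,h;\sigma)=c(p,h;\tau)$.
\end{lemma}
\begin{proof}
Let $F$ be the board with peaks $p,p$ and valley~$h$. Recording the
permutations in the two corners gives a bijection from the transversals of $F$
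to the pairs with $B_h(\pi)=L_h(\pi')$. So $c(p,h;\sigma)$ counts the
transversals with a copy of $\sigma$ in both corners. All the permutations of
$[p]$ occur equally often in a given corner. Hence the number of transversals
with a copy in that corner depends only on the Wilf class of~$\sigma$. The
claim follows by inclusion and exclusion.
\end{proof}

We say that a pattern \emph{ends with a layer} if it has the form $J_j$ or
$\alpha\oplus J_j$ with $j\ge1$.

\begin{lemma}\label{lem-ends}
Let $\sigma\eqs\tau$. If $\sigma$ ends with a layer, then so does~$\tau$. If
$\sigma$ is layered, then so is~$\tau$.
\end{lemma}
\begin{proof}
The two patterns have the same length~$k$. The number $c(k,h;\sigma)$ is $1$ if
$L_h(\sigma)=B_h(\sigma)$, and $0$ otherwise.

If $\sigma$ ends with a layer, then $L_{k-1}(\sigma)=B_{k-1}(\sigma)$.
Conversely, suppose that both of these equal $\rho$, and let $\sigma(i)=k$.
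Assume that the entries in positions $i,\dotsc,i+t$ are $k,\dotsc,k-t$, where
$i+t<k$. Then $\rho=L_{k-1}(\sigma)$ gives $\rho(i+t)=k-t-1$, and
$\rho=B_{k-1}(\sigma)$ gives $\sigma(i+t+1)=k-t-1$. By induction on $t$, the
pattern $\sigma$ ends with a layer.

Removing the layers one at a time, we see that $\sigma$ is layered if and only
if $L_h(\sigma)=B_h(\sigma)$ for all $h<k$. Both claims now follow from
Lemma~\ref{lem-two}.
\end{proof}

\subsection{Inserting a point}

We use a standard description of one-point extensions (compare~\cite{rw}). Let
$\rho$ have length~$n$. A pair $(x,y)\in[n+1]^2$ represents the permutation
obtained from $\rho$ by inserting a new point in column $x$ and row~$y$. Let
$\Gamma(\rho)$ be the graph on $[n+1]^2$ in which each point $(i,j)$ of $\rho$
contributes two edges: a \emph{rising} edge from $(i,j)$ to $(i+1,j+1)$, and a
\emph{falling} edge from $(i,j+1)$ to $(i+1,j)$. No vertex meets edges of both
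kinds, so every component is a rising or a falling path, possibly a single
vertex.

Two pairs represent the same permutation if and only if they lie in the same
component. Indeed, suppose that deleting the $x$-th and deleting the $x'$-th
entry of $\pi$ both give $\rho$, where $x<x'$. For $x\le t<x'$, both $\pi(t)$
and $\pi(t+1)$ belong to $\{\rho(t),\rho(t)+1\}$. Hence
$\pi(x),\dotsc,\pi(x')$ is a monotone run of consecutive values, which
corresponds to a path in $\Gamma(\rho)$. The converse is clear. We may thus
identify the components with the permutations of length $n+1$ that
contain~$\rho$. There are $(n+1)^2-2n=n^2+1$ of them.

\begin{proof}[Proof of Theorem~\ref{thm-layered}]
Theorems~\ref{thm-known} and~\ref{thm-cancel} give $\sigma\eqs\sigma^*$, which
proves the `if' part. By Lemmas~\ref{lem-two} and~\ref{lem-ends}, it remains to
recover $\sigma^*$ from the numbers $c(k+1,h;\sigma)$, where $\sigma$ is
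layered of length~$k$.

Fix $h$ with $2\le h\le k$, and put $m=k-h+1$. Write
$\sigma_i=L_i(\sigma)=B_i(\sigma)$. Let $e(\rho)$ be the number of permutations
$\pi$ of length $k+1$ that contain $\sigma$ and satisfy $L_h(\pi)=\rho$. Since
$\sigma$ is an involution,
\[
c(k+1,h;\sigma)=\sum_\rho e(\rho)\,e(\rho^{-1}),
\]
where $\rho$ runs over the components of $\Gamma(\sigma_{h-1})$.

The first $h-1$ entries of $\sigma$ divide the remaining values into $h$ gaps.
Let $w(y)$ be the number of values in the $y$-th gap from the bottom. Suppose
that the layer containing position $h$ occupies the positions
$\ell+1,\dotsc,t$. If $h=\ell+1$, then $w(h)=m$. If $h>\ell+1$, then
$w(\ell+1)=a$ and $w(h)=b$, where $a=t-h+1\ge1$ and $b=k-t=m-a$. All the other
values of $w$ are zero. Define
\[
\varepsilon(\rho)=\sum_{(x,y)\in\rho}w(y),\qquad\text{so that}\qquad
\varepsilon(\rho^{-1})=\sum_{(x,y)\in\rho}w(x).
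\]

Forgetting the last $m$ entries of $\sigma$ maps the first $h$ columns of
$\Gamma(\sigma)$ onto $\Gamma(\sigma_{h-1})$. This map is a bijection on edges,
and the vertex $(x,y)$ has $1+w(y)$ preimages. An insertion to the right of
column $h$ gives $L_h(\pi)=\sigma_h$. So for $\rho\ne\sigma_h$, the number
$e(\rho)$ is the number of components of the preimage of~$\rho$. Counting
vertices minus edges, we get
\[
e(\rho)=1+\varepsilon(\rho)\qquad\text{for }\rho\ne\sigma_h.
\]
We also have $\sum_\rho\varepsilon(\rho)=hm$, $\varepsilon(\sigma_h)=m$ and
$\sum_\rho e(\rho)=k^2+1$. Thus $e(\sigma_h)$ depends only on $k$ and $h$, and
so does the difference between $c(k+1,h;\sigma)$ and
\[
Q_h=\sum_{\rho\ne\sigma_h}\varepsilon(\rho)\,\varepsilon(\rho^{-1}).
\]
In this sum, $w(x)w(y)$ is counted once for each component other than
$\sigma_h$ that meets both column $x$ and row~$y$.

\textbf{The case $h=\ell+1$.} Two components meet column $h$ and row~$h$. One
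contains $(h,h)$ and equals~$\sigma_h$. The other is the falling path along the
last layer of~$\sigma_{h-1}$. Hence $Q_h=m^2$.

\textbf{The case $h>\ell+1$.} Now $\sigma_h$ is the falling path from
$(\ell+1,h)$ to $(h,\ell+1)$. The other components contribute as follows.
\begin{itemize}
\item Only the component of $(h,h)$ meets column $h$ and row~$h$. It
contributes~$b^2$.
\item Only the component of the rising edge from $(h-1,\ell+1)$ to
$(h,\ell+2)$ meets column $h$ and row $\ell+1$. Together with the transposed
situation, this contributes~$2ab$.
\item The component of $(\ell+1,\ell+1)$ meets column $\ell+1$ and row
$\ell+1$. Any other component that meets both is a falling path along a layer
adjacent to this vertex. Apart from $\sigma_h$, there is one such path if
$\ell>0$ and none if $\ell=0$. Each of these components contributes~$a^2$.
\end{itemize}
Hence $Q_h=m^2$ if $\ell=0$, and $Q_h=m^2+a^2$ if $\ell>0$.

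We conclude that $Q_h>m^2$ if and only if $\sigma^*(h-1)>\sigma^*(h)$. A
layered pattern is determined by its descents, so the proof is complete.
\end{proof}

\section{Wilf-equivalence with a common suffix}\label{sec-main}

\subsection{Outline}

We now come to the main result.

\begin{theorem}\label{thm-main}
Let $\cA_1,\dotsc,\cA_q$ be sets of patterns. There is a pattern $\gamma$ such
that for all $i,j\in[q]$,
\[
\cA_i\oplus\gamma\sim\cA_j\oplus\gamma\quad\text{if and only if}\quad
\cA_i\eqs\cA_j.
\]
In particular, for every $k$ there is one such $\gamma$ for all the sets of
patterns of length at most~$k$.
\end{theorem}

Call a function $f$ on boards \emph{proper} if it vanishes on the empty board
but not on all boards. Its \emph{rank} is the least number of corners of a
board $G$ with $f(G)\ne0$. The theorem rests on the following key lemma.

\begin{lemma}\label{lem-key}
Let $f_1,\dotsc,f_t$ be proper functions with $\rk f_1\ge2$. There is a pattern
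$\gamma$ such that every $\Phi_\gamma f_i$ is proper and
$\rk\Phi_\gamma f_i\le\rk f_i$, with strict inequality for $i=1$.
\end{lemma}

We first deduce the theorem from it.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The `if' part holds for every $\gamma$ by Theorem~\ref{thm-cancel}. For the
other part, consider the functions
\[
s(\,\cdot\,;\cA_i\oplus\gamma)-s(\,\cdot\,;\cA_j\oplus\gamma),
\qquad\text{where }\cA_i\not\eqs\cA_j.
\]
They are proper by Theorem~\ref{thm-cancel}. Choose $\gamma$ so that the sum of
their ranks is as small as possible. By Lemma~\ref{lem-transfer}, replacing
$\gamma$ with $\gamma\oplus\gamma'$ applies $\Phi_{\gamma'}$ to each of them.
Lemma~\ref{lem-key} then shows that all the ranks are equal to~$1$. So each of
the functions is nonzero on some square, as required.
\end{proof}

The idea behind Lemma~\ref{lem-key} is as follows. We construct a suffix for
which each additional extreme apex costs a large number of additional points.
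We then take a board with $r$ corners, only one of which holds enough points to
pay for a second apex. Its green boards have at most $r+1$ corners, and a
function of rank $r+1$ vanishes on those with fewer. A minimal choice of the
board leaves only a few green boards, whose multiplicities we can compute.

\subsection{Tools of the proof}

The \emph{incidence graph} of a permutation has the points as its vertices. Two
points are adjacent if they lie in consecutive columns or in consecutive rows.
This graph was used by Ahal and Rabinovich~\cite{ar} for pattern matching. We
regard a copy of $\gamma$ in $\pi$ as a map from the points of $\gamma$ to the
points of~$\pi$. A map is a copy as soon as it preserves the horizontal order
of each pair in consecutive columns and the vertical order of each pair in
consecutive rows.

We also use the fact that a permutation whose points are far apart has very
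rigid copies in slightly longer permutations. This idea underlies the prolific
permutations of Bevan, Homberger and Tenner~\cite{bht}.

\begin{lemma}\label{lem-probe}
For all positive integers $a$, $b$ and $M$, there is a pattern $\gamma$, of
length $g$ say, and an integer $E>M$ with the following properties.
\begin{itemize}
\item[(a)] In a permutation of length at most $g+E+M$, the extreme copies of
$\gamma$ have at most two distinct apexes. Two extreme copies with distinct
apexes together cover at least $g+E$ points.
\item[(b)] Call a permutation $\kappa$ \emph{split} if it has length $g+E$ and
its extreme copies have two distinct apexes. These apexes are $(x_\kappa,1)$
and $(1,y_\kappa)$, where $2\le x_\kappa\le a+1$ and $2\le y_\kappa\le b+1$.
\item[(c)] Some split permutation has $x_\kappa=a+1$ and $y_\kappa=b+1$.
\end{itemize}
\end{lemma}

We call such a pattern an \emph{$(a,b,M)$-probe}.

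\begin{proof}
Put $E=a+2M+b-1$ and $K=E+M$. Two distinct points are \emph{close} if they
differ by at most $K$ in each coordinate.

\textbf{The construction.} Let $n>(K+1)^2$ be a large prime, and define a
permutation $\theta$ of $\{0,\dotsc,n-1\}$ by
\[
\theta(x)=(K+1)(x-x_0)\bmod n.
\]
It has no close points. Label its points by their columns. Whatever $x_0$ is,
the incidence graph of $\theta$ is a subgraph of the circulant graph with steps
$\pm1$ and $\pm(K+1)^{-1}$ modulo~$n$. All degrees in this graph are at most
four. For large $n$, we may therefore choose $x_0$ so that the leftmost point
$0$ and the lowest point $x_0$ are at distance greater than $2K$ in the
incidence graph.

We will insert new points $z_1,\dotsc,z_E$ into~$\theta$. Divide their indices
into the \emph{column groups}
\[
\{1,\dotsc,a\},\ \ \{a+1,a+2\},\dotsc,\{a+2M-1,a+2M\},\ \
\{a+2M+1\},\dotsc,\{E\},
\]
and also into the \emph{row groups}
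\[
\{1\},\dotsc,\{a-1\},\ \ \{a,a+1\},\dotsc,\{a+2M-2,a+2M-1\},\ \
\{a+2M,\dotsc,E\}.
\]
The last row group has $b$ elements. Every pair $\{t,t+1\}$ is contained in a
group, and a column group shares at most one element with a row group.

Give each column group a gap between the columns of $\theta$, and each row
group a gap between its rows. The first column group gets the gap to the left
of all columns, and the last row group gets the gap below all rows. A gap is
\emph{flanked} by the one or two points of $\theta$ in the adjacent columns or
rows. We require that points flanking different chosen gaps be at distance
greater than $2K$ in the incidence graph of~$\theta$. Since the degrees are
bounded and $n$ is large, the gaps can be chosen greedily.

Now insert each $z_t$ in the column gap and the row gap of its two groups.
Within a column gap the indices increase from left to right, and within a row
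gap they increase from top to bottom. The result is~$\gamma$. Its leftmost
point is $z_1$ and its lowest point is~$z_E$.

\textbf{Roles are unique.} The pattern $\gamma$ has no close points. For two
old points, this is inherited from~$\theta$. If an old point were close to
$z_t$, then points flanking the two gaps of $z_t$ would be at distance at
most~$2K$. Two close new points would have to share both their column gap and
their row gap, which is impossible.

Let $\pi$ be a permutation of length at most $g+K$. A copy of $\gamma$ in $\pi$
increases each coordinate of each point by an amount between $0$ and~$K$.
Consequently, for any two copies $\varphi$ and $\psi$,
\begin{equation}\label{eq-role}
\varphi(z)=\psi(z')\quad\text{implies}\quad z=z'.
\end{equation}

\textbf{Short paths.} We claim that in the incidence graph of $\gamma$, any
path from $z_1$ to $z_E$ with at most $K$ vertices contains all of
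$z_1,\dotsc,z_E$. Let $z_t$ and $z_{t'}$ be two successive new points of the
path. If they are adjacent, then $|t-t'|=1$. Otherwise, they are joined by a
path of fewer than $K$ old points, which is also a path in the incidence graph
of~$\theta$. Its ends must flank the same chosen gap, so $z_t$ and $z_{t'}$ are
the two ends of one group, each next to an old point. The first column group
and the last row group have an old neighbor on one side only, and all the other
groups have at most two elements. So again $|t-t'|=1$, and the claim follows.

\textbf{Part (a).} Let $\varphi$ and $\psi$ be extreme copies in $\pi$ with
distinct apexes. The apexes are incomparable, so we may assume that $\psi(z_1)$
is to the right of $\varphi(z_1)$, and $\varphi(z_E)$ is above $\psi(z_E)$. Let
$D$ be the set of points of $\gamma$ on which $\varphi$ and $\psi$ differ.
By~\eqref{eq-role}, the two copies cover $g+|D|$ points. Hence $|D|\le K$.

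Let $C$ be the component of $z_1$ in the subgraph of the incidence graph
induced by~$D$. Consider the map that equals $\psi$ on $C$ and $\varphi$
elsewhere. On the two ends of any edge, it agrees with one of $\varphi$ and
$\psi$, so it is a copy. If $z_E\notin C$, then its apex is larger than the
apex of $\varphi$, which is impossible. So $D$ contains a path from $z_1$ to
$z_E$, and therefore $D\supseteq\{z_1,\dotsc,z_E\}$. This shows that the two
copies cover at least $g+E$ points. Three extreme copies with distinct apexes
would differ pairwise on every $z_t$, and would cover at least $g+2E>g+K$
points.

\textbf{Part (b).} If $\pi=\kappa$ is split, then $D=\{z_1,\dotsc,z_E\}$ and
the two copies cover~$\kappa$. So the apex of $\varphi$ lies in the first
column and the apex of $\psi$ lies in the first row. The point of $\gamma$ in
column $a+1$ is old, so the two copies agree on it. Hence only
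$\varphi(z_1),\dotsc,\varphi(z_a)$ can lie to the left of $\psi(z_1)$, and
$2\le x_\kappa\le a+1$. The same argument applies to rows.

\textbf{Part (c).} Insert into $\theta$ two points $z'_t$ and $z''_t$ for
each~$t$, in the gaps of~$z_t$. In each column gap, list from left to right
first the points $z'_t$ and then the points $z''_t$, both in increasing order
of~$t$. Do the same from top to bottom in each row gap. The resulting
permutation $\kappa$ has length $g+E$. The old points together with the $z'_t$
form a copy of $\gamma$ with apex $(1,b+1)$. Together with the $z''_t$, they
form a copy with apex $(a+1,1)$.

By~\eqref{eq-role}, any copy sends $z_t$ to $z'_t$ or to~$z''_t$. In the gap
shared by $t$ and $t+1$, the points $z''_t$ and $z'_{t+1}$ are in the wrong
order. So a copy that uses $z''_1$ must use all the~$z''_t$. No copy has apex
$(a+1,b+1)$, and the two copies above are extreme.
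\end{proof}

\subsection{Removing a corner}

Lemma~\ref{lem-key} follows from the next two lemmas: take $a$ and $b$ from
Lemma~\ref{lem-lower} applied to $f_1$, and take $M$ large enough for all of
$f_1,\dotsc,f_t$.

In both proofs, we apply Lemma~\ref{lem-probe} to the permutation formed by the
points in one corner of a board. A copy in that corner which is extreme in the
whole transversal is also extreme in this permutation. Thus a corner with peak
at most $g+M$ gives rise to at most one corner of the green board, and a corner
with peak at most $g+E+M$ gives rise to at most two.

\begin{lemma}\label{lem-keep}
Let $f$ be proper. If $M$ is large enough, then for all $a$, $b$ and every
$(a,b,M)$-probe $\gamma$, the function $\Phi_\gamma f$ is proper and
$\rk\Phi_\gamma f\le\rk f$.
\end{lemma}
\begin{proof}
Let $r=\rk f$. Among the boards with $r$ corners on which $f$ is nonzero, take
a $\prec$-minimal one, say~$G$. Let $M$ be at least its largest peak, and put
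$F=G[g,\dotsc,g]$. Every green board of $F$ has at most $r$ corners. By
Lemma~\ref{lem-triangle}, the only one on which $f$ is nonzero is $G$, and
$(\Phi_\gamma f)(F)=N_\gamma(F,G)f(G)\ne0$.
\end{proof}

\begin{lemma}\label{lem-lower}
Let $f$ be proper of rank $r+1\ge2$. There are $a$ and $b$ such that for all
large enough $M$ and every $(a,b,M)$-probe $\gamma$, the function
$\Phi_\gamma f$ is nonzero on a board with $r$ corners.
\end{lemma}
\begin{proof}
Let $\cG$ be the set of boards $G$ with exactly $r+1$ corners and $f(G)\ne0$. A
\emph{cover} is a board with at most $r$ corners that contains a member of
$\cG$ of the same size. Covers exist, since every board lies in a square of its
size. Let $H$ be a $\prec$-minimal cover.

Suppose that $G\in\cG$ is contained in $H$ and has the same size. Two corners
of $G$ lie in a common corner of $H$, and then so do all the corners between
them. Replace two consecutive ones by the smallest box containing both. This
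gives a cover with exactly $r$ corners that is contained in $H$. By
Lemma~\ref{lem-order}(a), it equals~$H$. So $H$ has $r$ corners, and $G$ is
obtained from $H$ by cutting a rectangular \emph{notch} out of the top right of
one corner, which splits this corner into two.

Fix an index $j$ such that some member of $\cG$ is obtained by notching the
$j$-th corner of~$H$. Let $G_{u,d}$ be the shape obtained by cutting a notch of
$u$ columns and $d$ rows from this corner, and let
$S=\{(u,d);\ G_{u,d}\in\cG\}$. The set $S$ is finite and nonempty. Every
function on $S$ is the restriction of a polynomial, so there are $a,b\ge1$ with
\begin{equation}\label{eq-moment}
\sum_{(u,d)\in S}f(G_{u,d})\,u^{a-1}d^{\,b-1}\ne0.
\end{equation}
Choose such a pair with $a+b$ as small as possible.

Let $M$ be at least the largest peak of $H$, and let $\gamma$ be an
$(a,b,M)$-probe. Put
\[
F=H[c_1,\dotsc,c_r],\qquad\text{where $c_j=g+E$ and $c_i=g$ for $i\ne j$}.
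\]
Let $R_1,\dotsc,R_r$ be the corners of~$F$. We will show that
$(\Phi_\gamma f)(F)\ne0$.

\textbf{The green boards that contribute.} Let $T$ be a transversal of $F$ with
$f(G(T))\ne0$, and let $X$ be its set of red points. Assign each corner of
$G(T)$ to some $R_i$ that contains an extreme copy from which it comes. The
corner $R_j$ receives at most two, and every other $R_i$ receives at most one.
Since $f$ has rank $r+1$, all these bounds are attained, and $G(T)\in\cG$.
Extreme copies are red, so Lemma~\ref{lem-probe}(a) shows that
$|X\cap R_i|\ge c_i$ for every~$i$.

The board $F-X$ has at most $r$ corners and contains $G(T)$, so it is a cover.
By the minimality of $H$ and Lemma~\ref{lem-order}(b), we have $F-X=H$ and
$|X\cap R_i|=c_i$, and no red point lies in two corners. It follows that $G(T)$
is obtained from $H$ by a notch. Two of its corners lie in the $j$-th corner of
$H$, so $G(T)=G_{u,d}$ for some $(u,d)\in S$.

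\textbf{The multiplicities.} Fix $(u,d)\in S$. We determine all the sets $X$
counted by $N_\gamma(F,G_{u,d})$. As no red point lies in two corners, the
points of $X\cap R_i$ are exactly the red points in the columns that meet $R_i$
but no earlier corner. They are also exactly the red points in the rows that
meet $R_i$ but no later corner.

For $i\ne j$, the set $X\cap R_i$ is a copy of $\gamma$, and what remains of
its shadow is the whole $i$-th corner of~$H$. So this copy occupies the last
$g$ columns and the top $g$ rows of $R_i$, and it is uniquely determined.

The set $X\cap R_j$ forms a split permutation~$\kappa$. The shadow belonging to
its apex $(x_\kappa,1)$ must reach the full width of the $j$-th corner of $H$,
and the shadow belonging to $(1,y_\kappa)$ must be narrower by $u$ columns
of~$H$. Hence the last $g+E+u$ columns of $R_j$ consist of the columns of
$\kappa$ and of $u$ columns with green points. These $u$ columns lie in the
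$x_\kappa-1$ gaps between the first and the $x_\kappa$-th column of~$\kappa$.
In the same way, the top $g+E+d$ rows of $R_j$ consist of the rows of $\kappa$
and of $d$ rows lying between its first and its $y_\kappa$-th row.

Conversely, take any split permutation $\kappa$ and any such distribution of
$u$ columns and $d$ rows, and define $X$ accordingly. Since $G_{u,d}$ has $r+1$
corners, the last $g+E+u$ columns of $R_j$ meet no earlier corner, and its top
$g+E+d$ rows meet no later corner. Thus each point of $X$ lies in only
one~$R_i$. The shadows of the copies inside $X$ contain no point of $X$, and
they form $G_{u,d}$ once the rows and columns of $X$ are deleted. By
Observation~\ref{obs-red}, the set $X$ is counted by $N_\gamma(F,G_{u,d})$.
Therefore
\[
N_\gamma(F,G_{u,d})=\sum_{\kappa\text{ split}}
\binom{u+x_\kappa-2}{x_\kappa-2}\binom{d+y_\kappa-2}{y_\kappa-2}.
\]

By parts (b) and (c) of Lemma~\ref{lem-probe}, the right side is a polynomial
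of degree at most $a-1$ in $u$ and at most $b-1$ in $d$, in which
$u^{a-1}d^{\,b-1}$ has a positive coefficient. Multiply it by $f(G_{u,d})$ and
sum over~$S$. By the minimality of $a+b$, all the other monomials contribute
zero. So $(\Phi_\gamma f)(F)$ is a positive multiple of the sum
in~\eqref{eq-moment}, which is nonzero.
\end{proof}

This completes the proofs of Lemma~\ref{lem-key} and Theorem~\ref{thm-main}.

\subsection{Consequences}

Our results give several descriptions of shape-Wilf-equivalence.

\begin{corollary}\label{cor-equiv}
For two sets of patterns $\cA$ and $\cB$, the following are equivalent:
\begin{itemize}
\item[(a)] $\cA\eqs\cB$;
\item[(b)] $\cA\oplus\gamma\sim\cB\oplus\gamma$ for every pattern $\gamma$;
\item[(c)] $\cA\oplus\gamma\sim\cB\oplus\gamma$ for all but finitely many
patterns $\gamma$;
\item[(d)] $\cA\oplus\gamma\eqs\cB\oplus\gamma$ for some pattern $\gamma$.
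\end{itemize}
\end{corollary}
\begin{proof}
By Theorem~\ref{thm-cancel}, (d) implies (a) and (a) implies (b). Clearly (b)
implies~(c). If (c) holds, let $\gamma_0$ be longer than all the exceptions.
Theorem~\ref{thm-main}, applied to $\cA\oplus\gamma_0$ and $\cB\oplus\gamma_0$,
gives~(d).
\end{proof}

With Theorem~\ref{thm-layered}, this determines all the prefixes that can
replace a layered one. In particular, the theorem of Backelin, West and Xin on
monotone prefixes cannot be extended.

\begin{corollary}
A pattern $\beta$ satisfies $\beta\oplus\gamma\sim I_k\oplus\gamma$ for every
$\gamma$ if and only if $\beta=J_j\oplus I_{k-j}$ for some $j\in[k]$.
\end{corollary}

Finally, we return to Burstein's question. The suffix $1$ can fail even when
the two sums are not symmetries of each other. We have
\[
2143\oplus1\sim1243\oplus1=(1324\oplus1)^{\rc},
\]
whereas $2143\not\eqs1324$ by Theorem~\ref{thm-layered}. In fact, every fixed
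suffix fails for some pair of prefixes.

\begin{proposition}\label{pro-fixed}
For every pattern $\gamma$ of length $g$, there are patterns $\alpha$ and
$\beta$ of length $g+4$ such that $\alpha\oplus\gamma\sim\beta\oplus\gamma$,
while $\alpha$ is shape-Wilf-equivalent neither to $\beta$ nor to~$\beta^{-1}$.
\end{proposition}
\begin{proof}
Take $\alpha=\gamma^{\rc}\oplus231\oplus1$ and
$\beta=\gamma^{\rc}\oplus1\oplus312$. Then
$(\alpha\oplus\gamma)^{\rc}=\beta\oplus\gamma$. The pattern $\alpha$ ends with
a layer, and $\beta$ and $\beta^{-1}$ do not, so Lemma~\ref{lem-ends} applies.
\end{proof}

\section{Closing remarks}

By Proposition~\ref{pro-fixed}, a suffix $\gamma_k$ that works for all the
patterns of length at most $k$ has length at least $k-3$. Our proof gives no
explicit upper bound in terms of $k$, because the parameters of the probes
depend on the boards that distinguish the inequivalent pairs. It would be
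interesting to know whether a long random permutation works with high
probability.

The examples in Proposition~\ref{pro-fixed} rely on a symmetry. We do not
decide whether every equivalence $\alpha\oplus1\sim\beta\oplus1$ can be derived
from symmetries and shape-Wilf-equivalences. The classification problem
of~\cite[Question~3.5]{vat} also remains open for patterns that are not
layered. By Corollary~\ref{cor-equiv}, it is the same problem as the
classification of exchangeable prefixes in ordinary permutations. By
Theorem~\ref{thm-cancel}, the two patterns in a shortest counterexample would
have no common suffix.

\end{document}
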